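\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\newcommand{\w}{\omega}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Trees with tops and normal spanning trees]{Trees with tops are the only obstructions for normal spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tree with tops consists of a rooted tree and some further vertices, each joined to infinitely many points of one ray from the root. We prove in ZFC that a connected graph has a normal spanning tree if and only if it contains none of three explicit kinds of trees with tops as a minor. We also give a version for subdivisions. This strengthens Pitz's solution of Halin's normal spanning tree conjecture. It shows that the Aronszajn tree graphs of Diestel and Leader are not needed as forbidden minors, and settles two problems of Pitz.

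Under Martin's Maximum, all the forbidden minors can be chosen as subgraphs of two fixed graphs of size $\aleph_1$.
\end{abstract}

\maketitle

\section{The results}

A rooted spanning tree of a graph $G$ is \emph{normal} if every edge of $G$ joins two vertices that are comparable in its tree order. Jung \cite{Jung} proved that all countable connected graphs have such a tree. Let us call a graph an \emph{obstruction} if one of its components has no normal spanning tree. We write $H\preceq G$ if $H$ is a \emph{minor} of $G$, that is, if it arises from a subgraph of $G$ by contracting disjoint connected sets, finite or infinite. Halin \cite{Halin} deduced from Jung's work that a graph with an obstruction as a minor is itself an obstruction, and he asked for the forbidden minors \cite[Problem~7.3]{Halin}.

For an infinite cardinal $\lambda$, a \emph{$(\lambda,\lambda^+)$-graph} is a bipartite graph with classes of size $\lambda$ and $\lambda^+$ in which all vertices of the larger class have infinite degree. Diestel and Leader \cite{DL} proposed an answer to Halin's problem consisting of two classes of obstructions: the $(\aleph_0,\aleph_1)$-graphs, and the \emph{AT-graphs}. The vertex set of an AT-graph is an Aronszajn tree, its edges join comparable nodes, and the lower neighbours of each node are cofinal below it. Pitz \cite{PitzNew} discovered that this list is incomplete. His examples have the following form.

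A \emph{branch} of a rooted tree $R$ is a ray starting at the root. A \emph{tree with tops} is obtained from $R$ by adding new vertices, the \emph{tops}, and joining each of them to infinitely many vertices of some branch. Different tops may lie on the same branch. If every top is adjacent to its entire branch, the graph is \emph{full}. Now let $\kappa$ be a regular uncountable cardinal, let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\w$, and choose a cofinal map $f_\delta\colon\w\to\delta$ for each $\delta\in S$. The tree $\kappa^{<\w}$, with one top $b_\delta$ on each branch $x_\delta=\{f_\delta\restriction n: n<\w\}$, will be called a \emph{Stone graph on $S$}, since these sets of branches go back to Stone \cite{Stone}. Pitz showed that Stone graphs are obstructions, and that for $\kappa=\w_1$ they have no minor in either of Diestel and Leader's classes.

He went on to prove Halin's conjecture that every obstruction has a minor of uncountable colouring number. Together with a theorem of Bowler, Carmesin, Komj\'ath and Reiher \cite{BCKR}, this gave the following characterisation; see \cite{LP} for a recent local version. A \emph{$(\kappa,S)$-graph} is any graph on $\kappa$ in which every $\delta\in S$ has a countable set of neighbours that is cofinal in $\delta$, where $\kappa$ and $S$ are as above.

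\begin{theorem*}[Pitz, \cite{PitzHalin}]
A connected graph has a normal spanning tree if and only if it has no $(\lambda,\lambda^+)$-graph and no $(\kappa,S)$-graph as a minor with countable branch sets.
\end{theorem*}

These two classes place no restriction on how the neighbourhoods of different vertices are related. The second, for instance, contains the complete graph on $\w_1$ as well as copies of all AT-graphs. So the theorem leaves open what the obstructions look like, and whether further structural types remain to be found. Our main result is that there are no others, at any cardinality.

\begin{theorem}\label{main}
A connected graph has a normal spanning tree if and only if it has none of the following as a minor:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a ray with $\aleph_1$ tops,
\item a tree $\lambda^{<\w}$ with $\lambda^+$ tops on distinct branches, where $\cf(\lambda)=\w$,
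\item a Stone graph.
\end{enumerate}
\end{theorem}

No assumption beyond ZFC is involved. The proof does not use Pitz's theorem, so it also gives a new proof of Halin's conjecture. If we do not insist on regular trees, we can even find the obstruction as a subdivision. To \emph{stretch} a top with neighbours $t_0<t_1<\cdots$ means to replace it by a ray $v_0v_1\dots$ and the edges $v_nt_n$.

\begin{theorem}\label{subdiv}
For every obstruction $G$ there is a tree with tops $H$, itself an obstruction, such that $G$ contains a subdivision either of $H$ or of the graph obtained from $H$ by stretching all its tops.
\end{theorem}

Pitz \cite{PitzNew} raised the following three problems.

\begin{question}[Pitz]\label{q1}
Is there an AT-graph that has neither an $(\aleph_0,\aleph_1)$-graph nor a Stone graph as a minor?
\end{question}

\begin{question}[Pitz]\label{q2}
Does every obstruction of size $\aleph_1$ have an $(\aleph_0,\aleph_1)$-graph, an AT-graph or a Stone graph as a minor?
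\end{question}

\begin{question}[Pitz]\label{q3}
Is it consistent that every obstruction contains an obstruction of size $\aleph_1$?
\end{question}

By Theorem~\ref{main}, every obstruction of size $\aleph_1$ has an $(\aleph_0,\aleph_1)$-graph or a Stone graph as a minor. Hence the answer to Question~\ref{q1} is no, and the answer to Question~\ref{q2} is yes, even with the AT-graphs left out. Martin's Maximum gives a positive answer to Question~\ref{q3}, by a standard reflection argument (Lemma~\ref{reflect}).

The idea of shortening the list by means of a forcing axiom is due to Bowler, Geschke and Pitz \cite{BGP}. An $(\aleph_0,\aleph_1)$-graph is of \emph{binary type} if it is obtained from the tree $2^{<\w}$ with $\aleph_1$ tops on distinct branches by deleting the tree edges. It is stated in \cite{BGP} that under MA+$\neg$CH, any one such graph embeds into all $(\aleph_0,\aleph_1)$-graphs. One of the lemmas in that proof is incorrect (Observation~\ref{parity}), and we make no use of the statement. Our second result is a theorem of the intended kind that covers all obstructions.

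\begin{theorem}\label{MM}
Assume Martin's Maximum. Let $T$ be any graph of binary type, and let $L$ be any Stone graph on the set of all countable limit ordinals. A connected graph has a normal spanning tree if and only if it has none of the following as a minor:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a subgraph of $T$ induced by $2^{<\w}$ and uncountably many tops,
\item a subgraph of $L$ in which stationarily many tops have infinite degree.
\end{enumerate}
\end{theorem}

In (b), unlike (a), it is not enough to delete tops. The reason is that Stone graphs have a growth rate which cannot increase under taking minors, and which can always be lowered (Section~\ref{sec:stone}). In Theorem~\ref{compare} we show that under the Proper Forcing Axiom any two growth rates are comparable on stationary sets, and that the comparison yields embeddings there.

\section{Trees with tops, and ladder graphs}\label{sec:prelim}

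Our notation follows \cite{Diestel}. In particular, $N(D)$ is the set of vertices outside $D$ with a neighbour in $D$.

\subsection*{Normal spanning forests}
A graph fails to be an obstruction precisely when it has a \emph{normal spanning forest}, consisting of a normal spanning tree of each component. Besides the results of Jung and Halin quoted above, we use that a connected graph with a normal spanning tree has one with any prescribed root \cite{Jung}.

Call a set of vertices \emph{inseparable} if any two of its elements are adjacent or joined by infinitely many internally disjoint paths. Two incomparable vertices of a normal spanning forest are separated by the finite set of their common lower bounds \cite[\S1.5]{Diestel}. So every inseparable set is a chain in the forest, and an infinite one lies on a branch. The following lemma is the usual way to build normal trees; compare \cite{LP,PitzHalin}.

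\begin{lemma}\label{glue}
Let $G$ be the union of a continuous increasing sequence of induced subgraphs $G_i$, none of them an obstruction. Suppose that for every $i$ and every component $K$ of $G_{i+1}-G_i$, the neighbours of $K$ in $G_i$ form a finite set that is inseparable in $G_i$. Then $G$ is not an obstruction.
\end{lemma}

\begin{proof}
We build normal spanning forests $F_i$ of $G_i$, each down-closed in the later ones, taking unions at limits. Given $F_i$, consider a component $K$ of $G_{i+1}-G_i$. Its neighbours in $G_i$ form a finite chain of $F_i$. If this chain is empty, add a normal spanning tree of $K$ as a new component. Otherwise join the largest element of the chain to a neighbour $r\in K$, and add a normal spanning tree of $K$ with root $r$. Doing this for every $K$ gives $F_{i+1}$. The union of all $F_i$ is a normal spanning forest of $G$.
\end{proof}

\subsection*{Filtrations and ladder graphs}
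Let $\kappa$ be regular and uncountable. A \emph{filtration} of a set of size $\kappa$ is a continuous increasing sequence $(A_\alpha:\alpha<\kappa)$ of subsets of size less than $\kappa$ that covers it. Any two filtrations of the same set agree on a club. By Fodor's Lemma, if $a_\delta\in A_\delta$ for stationarily many $\delta$, then stationarily many of these $a_\delta$ coincide.

Let $S\subseteq\kappa$ be stationary. A \emph{ladder graph on $S$} is a bipartite graph with classes $A$ and $\{b_\delta:\delta\in S\}$, given with a filtration $(A_\alpha:\alpha<\kappa)$ of $A$, such that
\[
N(b_\delta)\text{ is an infinite subset of }A_\delta,\quad\text{and}\quad N(b_\delta)\cap A_\alpha\text{ is finite for all }\alpha<\delta .
\]
For stationary $S'\subseteq S$, the \emph{restriction} $K\restriction S'$ of a ladder graph $K$ is the ladder graph formed by the edges at the vertices $b_\delta$ with $\delta\in S'$. The next, well-known, lemma shows that ladder graphs and $(\lambda,\lambda^+)$-graphs are obstructions.

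\begin{lemma}\label{criterion}
Let $(V_\alpha:\alpha<\kappa)$ be a filtration of $V(G)$. If for stationarily many $\alpha$ some vertex outside $V_\alpha$ has infinitely many neighbours in $V_\alpha$, then $G$ is an obstruction.
\end{lemma}

\begin{proof}
In a normal spanning forest, club many $V_\alpha$ are down-closed. A vertex outside such a $V_\alpha$ lies above all its neighbours in $V_\alpha$, so it has only finitely many of them.
\end{proof}

We distinguish two kinds of trees with tops. Both are obstructions.
\begin{itemize}
\item \emph{Crowded:} there are more tops than vertices in the tree.
\item \emph{Stationary:} deleting the tree edges leaves a ladder graph in which $A$ is the vertex set of the tree.
\end{itemize}
Stone graphs are stationary, with the filtration $A_\alpha=\alpha^{<\w}$.

\subsection*{Making the tree regular}
Suppose that for every vertex $t$ of a rooted tree $R$ we have chosen a connected set $K_t$ with least element $t$. The \emph{exits} of $K_t$ are the vertices outside $K_t$ whose parent lies in $K_t$. Let $W$ be the smallest set that contains the root and, with every $t$, all exits of $K_t$. The sets $K_t$ with $t\in W$ partition $R$. Contracting them gives a tree on $W$ in which the children of $t$ are the exits of $K_t$. If the branch $x$ of a top meets each of these sets finitely, then this top becomes a top on the branch $x\cap W$, and $x$ is the down-closure of $x\cap W$.

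\begin{lemma}\label{crowded}
Every crowded tree with tops has a minor of type \textup{(i)} or \textup{(ii)}.
\end{lemma}

\begin{proof}
If some branch carries uncountably many tops, we have a subgraph of type (i). Otherwise we may assume that the tops lie on distinct branches. Among the down-closed subtrees that include more of these branches than they have vertices, choose one, $R$, of least cardinality $\lambda$. Keep $\lambda^+$ of its tops. Then $\cf(\lambda)=\w$. For $R$ is an increasing union of $\cf(\lambda)$ smaller down-closed subtrees, and if $\cf(\lambda)>\w$, one of these would include $\lambda^+$ of our branches.

Delete every vertex that lies on at most $\lambda$ of our branches, and the tops on those branches. At most $\lambda$ tops are lost, so now every vertex lies on $\lambda^+$ of the remaining branches. By minimality of $\lambda$, every vertex has $\lambda$ vertices above it. Fix non-zero cardinals $\lambda_n<\lambda$ for $n<\w$ with sum $\lambda$, taking $\lambda_n=1$ if $\lambda=\aleph_0$.

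Given $t$, choose a branch $x$ through $t$. As every vertex of $x$ also lies on other branches, there are distinct vertices $t_0,t_1,\dots$ above $t$ that are not on $x$ but whose parents are. For each $n$, choose a level of the tree containing at least $\lambda_n$ vertices $s\geq t_n$. Let $K_t$ consist of the tail of $x$ starting at $t$ and, for each $n$, of all $s\geq t_n$ strictly below the chosen level. Then $K_t$ has $\lambda$ exits, and $x$ is the only branch that meets $K_t$ infinitely. So the contraction described above turns the tree into $\lambda^{<\w}$, and all but at most $\lambda$ tops become tops on distinct branches.
\end{proof}

\begin{lemma}\label{stationary}
Every stationary tree with tops has a Stone graph as a minor. If the former is full, the latter can be chosen full.
\end{lemma}

\begin{proof}
Let $x_\delta$ be the branch of the top $b_\delta$, for $\delta\in S\subseteq\kappa$. Note that $x_\delta\not\subseteq A_\alpha$ for $\alpha<\delta$. Delete every vertex that lies on only non-stationarily many $x_\delta$, and the tops on those branches. By Fodor's Lemma only a non-stationary set of tops is lost. So now every vertex $t$ lies on stationarily many $x_\delta$.

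Hence no $A_\alpha$ contains all vertices comparable with $t$. As $\kappa$ is regular and uncountable, some level contains $\kappa$ vertices above $t$. Let $K_t$ consist of all $s\geq t$ strictly below such a level. The contraction described above keeps all tops, preserves fullness, and gives a tree $W$ that we can identify with $\kappa^{<\w}$.

There is a club $E$ such that $A_\alpha$ is down-closed and $A_\alpha\cap W=\alpha^{<\w}$ for all $\alpha\in E$. Let $\delta\in S$ be a limit point of $E$. Then $x_\delta\cap W$ is included in $\delta^{<\w}$, but in no $\alpha^{<\w}$ with $\alpha\in E\cap\delta$. So it consists of the initial segments of a cofinal map $\w\to\delta$. Deleting all other tops leaves a Stone graph.
\end{proof}

\section{Finding trees with tops}\label{sec:main}

Theorems~\ref{main} and~\ref{subdiv} both follow from the next result.

\begin{theorem}\label{core}
Every obstruction $G$ contains a rooted tree $R$ and a family of disjoint countable connected sets in $G-R$ such that contracting these sets, and deleting superfluous vertices and edges, makes them the tops of a crowded or stationary tree with tops on $R$.
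\end{theorem}

The idea is to cut $G$ into layers and to build a normal forest layer by layer, skipping every layer at which the construction might get stuck. If stationarily many layers are skipped, they supply the tops for the forest we have built. If not, the roles are reversed: the skipped layers carry a normal forest, and the tops come from the others.

Passing to a subgraph, we may assume that no subgraph of $G$ of size less than $\kappa=|G|$ is an obstruction. Note that $\kappa$ is uncountable. We call a set \emph{small} if it has size less than $\kappa$.

For every two vertices $u,v$, fix a maximal family $\cP_{uv}$ of internally disjoint $u$--$v$ paths of length at least $2$. For every $A\subseteq V(G)$, fix a maximal family $\cB_A$ of disjoint countable connected sets in $G-A$ that have infinitely many neighbours in $A$, and put $A^*=A\cup\bigcup\cB_A$. A connected set with infinitely many neighbours in $A$ has a countable connected subset with the same property. Hence
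\begin{equation}\tag{$*$}\label{star}
\text{every component of $G-A^*$ has only finitely many neighbours in $A$.}
\end{equation}

The first step is singular compactness, which is due to Pitz \cite{PitzHalin}. We include a proof, along the lines of \cite{BCKR,LP,PitzHalin}, to keep the argument self-contained.

\begin{lemma}
The cardinal $\kappa$ is regular.
\end{lemma}

\begin{proof}
Suppose not. Then $|A^*|=|A|$ for every small infinite $A$. Otherwise $A$ and $|A|^+$ members of $\cB_A$ would span a small subgraph with an $(|A|,|A|^+)$-graph as a minor.

Let $(\kappa_i:i<\cf(\kappa))$ be a continuous increasing sequence of cardinals with limit $\kappa$ and $\kappa_0>\cf(\kappa)$. By recursion on $j<\w_1$ choose sets $U_{i,j}\subseteq V(G)$ of size $\kappa_i$, increasing in both indices, and enumerate each in order type $\kappa_i$. We require that $\bigcup_iU_{i,0}=V(G)$, and that $U_{i,j+1}$ includes
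\begin{itemize}
\item the set $U_{i,j}^*$,
\item for any two $u,v\in U_{i,j}$, all paths of $\cP_{uv}$ if this family is finite, and infinitely many of them otherwise,
\item the first $\kappa_i$ elements of $U_{i',j}$, for every $i'>i$.
\end{itemize}
The sets $U_i=\bigcup_jU_{i,j}$ are small, and by the last requirement they form a continuous sequence. Let $D$ be a component of $G-U_i$. If $N(D)$ were infinite, it would meet some $U_{i,j}$ infinitely, contrary to \eqref{star}. For distinct $u,v\in N(D)$ there is a $u$--$v$ path through $D$, so by maximality $\cP_{uv}$ cannot be finite. Thus $N(D)$ is inseparable in $G[U_i]$. By Lemma~\ref{glue}, $G$ is not an obstruction, a contradiction.
\end{proof}

Call a pair $\{u,v\}$ \emph{fat} if $|\cP_{uv}|=\kappa$, and let $G^+$ be obtained from $G$ by adding all fat pairs as edges. Call $U\subseteq V(G)$ \emph{closed} if it includes all paths of $\cP_{uv}$ whenever $\{u,v\}\subseteq U$ is not fat. Every small set lies in a small closed set, and unions of chains of closed sets are closed.

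\begin{lemma}\label{fat}
Let $U\subseteq V(G)$ be small.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G$ contains a subdivision of $G^+[U]$ with $U$ as its set of branch vertices. In particular, $G^+[U]$ is not an obstruction.
\item The components of $G-U$ and of $G^+-U$ have the same vertex sets, and each has the same neighbourhood in $G$ as in $G^+$.
\item If $U$ is closed, each of these neighbourhoods is a clique of $G^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
A fat pair is joined in $G$ by a path whose interior avoids any given small set. This gives (2). It also allows us to choose the paths for (1) one after another, and the resulting subdivision is small. For (3), let $u,v$ be distinct neighbours of a component $D$ of $G-U$. If $\{u,v\}$ were not fat, a $u$--$v$ path through $D$ could be added to $\cP_{uv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Suppose first that $|\cB_A|=\kappa$ for some small set $A$. Choose a small closed $U\supseteq A$. By Lemma~\ref{fat}(1), $G^+[U]$ has a normal spanning forest, and $G$ contains a subdivision $F$ of it. As $F$ is small, $\kappa$ members of $\cB_A$ avoid $F$. Each of them lies in a component of $G-U$. So its neighbours in $A$ form an infinite clique of $G^+[U]$, and hence lie on a branch of $F$. For $\kappa$ members this branch belongs to the same component $R$ of $F$, and we have a crowded tree with tops.

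From now on, assume that $A^*$ is small whenever $A$ is. We choose a filtration $(U_\alpha:\alpha<\kappa)$ of $V(G)$ by closed sets, starting with $U_0=\emptyset$, whose \emph{layers} $X_\alpha=U_{\alpha+1}\setminus U_\alpha$ satisfy the following.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every component of $G-U_{\alpha+1}$ has only finitely many neighbours in $U_\alpha$.
\item\label{F2} If $D$ is a component of $G-U_\alpha$ and $N(D)$ is infinite, then some connected subset of $D\cap X_\alpha$ is adjacent to every vertex of $N(D)$.
\item\label{F3} Every fat pair in $U_\alpha$ is joined in $G$ by a path with interior in $X_\alpha$.
\end{enumerate}
Each condition asks for only a small set to be put into $U_{\alpha+1}$. For \ref{F1} we take $U_\alpha^*$. For \ref{F2}, note that by \eqref{star} every such $D$ meets $U_\alpha^*$, so there are fewer than $\kappa$ of them.

For $Z\subseteq\kappa$ write $X_Z=\bigcup_{\alpha\in Z}X_\alpha$. Say that an ordinal $\alpha<\kappa$ is \emph{blocked by $Z$} if some component of $G-U_\alpha$ has infinitely many neighbours in $X_Z$. Since these neighbours lie in $U_\alpha$, this depends only on $Z\cap\alpha$.

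\begin{claim}\label{c1}
If the set of those $\alpha\in Z$ that are blocked by $Z$ is non-stationary, then $G^+[X_Z]$ is not an obstruction.
\end{claim}

Let $E$ be a club that avoids this set. We apply Lemma~\ref{glue} to the graphs $G^+[X_Z\cap U_\alpha]$ with $\alpha\in E$, which are not obstructions by Lemma~\ref{fat}(1). Let $\alpha\in E$, and let $K$ be a connected subgraph of $G^+[X_Z\setminus U_\alpha]$. By Lemma~\ref{fat}(2) and (3), the $G^+$-neighbours of $K$ in $X_Z\cap U_\alpha$ lie in the neighbourhood of a single component of $G-U_\alpha$, and they form a clique. If $\alpha\in Z$, this clique is finite because $\alpha$ is not blocked by $Z$. If $\alpha\notin Z$, then $K$ avoids $U_{\alpha+1}$, and the clique is finite by \ref{F1} and Lemma~\ref{fat}(2). This proves the claim.

\begin{claim}\label{c2}
There is a set $Z\subseteq\kappa$ such that $G^+[X_Z]$ is not an obstruction and stationarily many $\delta\notin Z$ are blocked by $Z$.
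\end{claim}

Define $Y\subseteq\kappa$ by recursion, letting
\[
\alpha\in Y\quad\Longleftrightarrow\quad\alpha\text{ is not blocked by }Y\cap\alpha .
\]
Then the ordinals blocked by $Y$ are exactly those outside $Y$. By Claim~\ref{c1}, $G^+[X_Y]$ is not an obstruction. So if $\kappa\setminus Y$ is stationary, we can take $Z=Y$.

Otherwise take $Z=\kappa\setminus Y$. This set is non-stationary, so $G^+[X_Z]$ is not an obstruction, again by Claim~\ref{c1}. On the other hand $G^+=G^+[X_\kappa]$ is an obstruction, so a third application of Claim~\ref{c1} shows that stationarily many $\delta$ are blocked by $\kappa=Y\cup Z$. Stationarily many of them lie in $Y$. These are not blocked by $Y$, so they are blocked by $Z$. This proves the claim.

\medskip
Fix $Z$ as in Claim~\ref{c2}, and a stationary set $S$ of limit ordinals that lie outside $Z$ and are blocked by $Z$. For $\delta\in S$ choose a component $D_\delta$ of $G-U_\delta$ and a countably infinite set $C_\delta\subseteq N(D_\delta)\cap X_Z$. Then $C_\delta\subseteq U_\delta$ is a clique of $G^+$, and by \ref{F1} it meets every $U_\alpha$ with $\alpha<\delta$ finitely. By \ref{F2} there is a countable set $B_\delta\subseteq X_\delta$ that is connected in $G$ and adjacent in $G$ to every vertex of $C_\delta$. The sets $B_\delta$ are disjoint and avoid $X_Z$. They will be our tops.

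It remains to return from $G^+$ to $G$. The paths that replace fat pairs might use up the sets $C_\delta$, so we prepare two disjoint systems of such paths. For all fat pairs $e$ and $i\in\{0,1\}$, choose pairwise distinct successor ordinals $\alpha(e,i)$ with $e\subseteq U_{\alpha(e,i)}$. By \ref{F3} there is a path $P^i_e$ in $G$ that joins the pair $e$ and has its interior in $X_{\alpha(e,i)}$. Let $Q_i$ be the union of the interiors of the paths $P^i_e$. The sets $Q_0$ and $Q_1$ are disjoint, and they avoid every $B_\delta$ because $\delta$ is a limit. For one value of $i$, the set $C_\delta\setminus Q_i$ is infinite for stationarily many $\delta\in S$. We keep only these $\delta$, and replace $C_\delta$ by $C_\delta\setminus Q_i$.

By Claim~\ref{c2}, $G^+[X_Z\setminus Q_i]$ has a normal spanning forest. Every $C_\delta$ is an infinite clique of this graph, and so lies on a branch. Replace each edge $e$ of the forest that is not an edge of $G$ by $P^i_e$. This gives a rooted forest $F\subseteq G$ that avoids all $B_\delta$, and every $C_\delta$ still lies on a branch. By Fodor's Lemma, stationarily many $C_\delta$ have a vertex in common, and hence lie in the same component $R$ of $F$. No $U_\alpha$ includes all of them, so $|R|=\kappa$. The tree $R$, with the filtration $(V(R)\cap U_\alpha)$ and the corresponding sets $B_\delta$, yields a stationary tree with tops.
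\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graphs on the list are obstructions by Lemma~\ref{criterion}. Every obstruction has one of them as a minor by Theorem~\ref{core} and Lemmas~\ref{crowded} and~\ref{stationary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subdiv}]
Consider one of the connected sets $B$ from Theorem~\ref{core}, and let $C\subseteq V(R)$ be the neighbourhood of the corresponding top. Add to $G[B]$ one edge from each vertex of $C$ to $B$. By the star--comb lemma \cite[8.2.2]{Diestel}, this graph contains a subdivided infinite star with leaves in $C$, or a comb with teeth in $C$. In the second case we pass to a subcomb whose teeth lie off the spine and occur along it in their tree order. So we obtain a subdivision of a top, or of a stretched top, attached to an infinite subset of $C$. Keeping only the tops of a suitable one of these two kinds leaves a tree with tops that is still crowded or stationary.
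\end{proof}

\section{More on Stone graphs}\label{sec:stone}

Pitz \cite{PitzAnti} showed that full Stone graphs on disjoint stationary sets are not minors of each other. A refinement of his argument shows that minors also respect the distribution of the neighbours of a top.

\begin{lemma}\label{invariant}
Let $K$ be a ladder graph on $S\subseteq\kappa$, and let $H$ be a Stone graph on $S'\subseteq\kappa$ with branches $x_\delta$. If $K\preceq H$, then there is a club $E$ with $S\cap E\subseteq S'$ such that for every $\delta\in S\cap E$ there is an injection $m\colon N_K(b_\delta)\to x_\delta$ satisfying
\[
a\in A_\alpha\iff m(a)\in\alpha^{<\w}\qquad\text{for all }\alpha\in E .
\]
\end{lemma}

\begin{proof}
Extend the tree order of $H$ by placing each top above its branch. Adjacent vertices of $H$ are comparable, so every connected set has a least element. For $v\in V(K)$ let $m(v)$ be the least element of its branch set. Then $m$ is injective, and it maps adjacent vertices to comparable ones.

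Let $H_\alpha$ consist of $\alpha^{<\w}$ and the tops of $H$ with index less than $\alpha$. This set is down-closed. Let $E$ be a club such that $m^{-1}(H_\alpha)=A_\alpha\cup\{b_\gamma:\gamma\in S\cap\alpha\}$ for all $\alpha\in E$, and let $\delta\in S\cap E$. Then $m$ maps $N_K(b_\delta)$ into $H_\delta$, while $m(b_\delta)\notin H_\delta$. So $m(b_\delta)$ lies above all these infinitely many elements of $H_\delta$. It is therefore a top with some index $\gamma\geq\delta$ such that $x_\gamma\cap\delta^{<\w}$ is infinite. This forces $\gamma=\delta$, and the lemma follows.
\end{proof}

An obstruction is \emph{minor-minimal} if it is a minor of every obstruction that it contains as a minor.

\begin{corollary}\label{minimal}
Every minor-minimal obstruction is minor-equivalent to a graph of type \textup{(i)} or \textup{(ii)}.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} it suffices to show that a Stone graph $H$, on $S$ say, is not minor-minimal. Split $S$ into two stationary sets and delete the tops belonging to one of them. By Lemma~\ref{invariant}, $H$ is not a minor of the remaining Stone graph.
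\end{proof}

For the rest of this section $\kappa=\w_1$. The \emph{growth} of a ladder graph $K$ on $S$ is the function
\[
g_K(\alpha,\delta)=|N(b_\delta)\cap A_\alpha|\qquad(\alpha<\delta,\ \delta\in S).
\]
For fixed $\delta$ it is finite, non-decreasing and unbounded in $\alpha$. Lemma~\ref{invariant} gives $g_K(\alpha,\delta)\leq|x_\delta\cap\alpha^{<\w}|$ for $\delta\in S\cap E$ and $\alpha\in E\cap\delta$. This explains why edges have to be deleted in Theorem~\ref{MM}(b).

\begin{proposition}\label{slow}
Given ladder graphs $K_\xi$ on sets $S_\xi\subseteq\w_1$ for $\xi<\w_1$, there is a full Stone graph on the set of all countable limit ordinals that has no restriction of any $K_\xi$ as a minor.
\end{proposition}

\begin{proof}
For a limit $\delta<\w_1$, list the at most countably many functions $g_{K_\xi}(\cdot,\delta)$ with $\xi<\delta$ and $\delta\in S_\xi$ as $g_0,g_1,\dots$. Choose an increasing cofinal map $f_\delta\colon\w\to\delta$ with $g_i(f_\delta(n))>n+2$ whenever $i\leq n$. If $f_\delta(n)<\alpha\leq f_\delta(n+1)$ and $i\leq n$, then $|x_\delta\cap\alpha^{<\w}|=n+2<g_i(\alpha)$. So whenever $\xi<\delta\in S_\xi$, the inequality given by Lemma~\ref{invariant} fails for $K_\xi$ at all sufficiently large $\alpha<\delta$. Every stationary subset of $S_\xi$ contains a limit point $\delta>\xi$ of any given club, so the result follows.
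\end{proof}

The lemma also shows that Martin's Axiom would not suffice in Theorem~\ref{MM}, even for graphs of size $\aleph_1$.

\begin{observation}
It is consistent with MA+$\neg$CH that two Stone graphs on the same stationary subset of $\w_1$ have no obstruction as a common minor.
\end{observation}

\begin{proof}
The constructible universe contains a strong club guessing sequence on $\w_1$ \cite{Ishiu}. So there are a stationary $S\subseteq\w_1$ and cofinal sets $C_\delta\subseteq\delta$ of order type $\w$, for $\delta\in S$, such that for every club $E$ the set $C_\delta\setminus E$ is finite for all but non-stationarily many $\delta\in S$. This remains true after forcing MA+$\neg$CH by a ccc partial order, as every new club includes an old one. Form two Stone graphs on $S$, letting $f_\delta$ enumerate the even-numbered elements of $C_\delta$ in the first and the odd-numbered ones in the second.

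Suppose they have an obstruction as a common minor. They have no $(\aleph_0,\aleph_1)$-minor \cite[Theorem~3.1]{PitzNew}, so by Theorem~\ref{main} they have a ladder graph as a common minor. Choose a club $E$ that satisfies Lemma~\ref{invariant} for both, and a top $b_\delta$ of the ladder graph with $\delta\in E$ and $C_\delta\setminus E$ finite. There are arbitrarily large consecutive elements $\alpha<\beta$ of $E\cap\delta$ such that $b_\delta$ has a neighbour in $A_\beta\setminus A_\alpha$. By the lemma, each such interval $[\alpha,\beta)$ contains an even-numbered and an odd-numbered element of $C_\delta$. But it contains only one element of $E$, so $C_\delta\setminus E$ is infinite, a contradiction.
\end{proof}

\section{The situation under Martin's Maximum}\label{sec:MM}

Martin's Maximum (MM) is consistent relative to a supercompact cardinal \cite{FMS}. It implies the Proper Forcing Axiom (PFA), which implies MA+$\neg$CH. We shall use the following three consequences of these axioms.

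\begin{itemize}
\item \emph{Open colourings} (PFA, \cite{Tod}). A graph on a separable metrisable space $X$ whose edge relation is open in $X^2$ has an uncountable clique, or else $X$ is a countable union of independent sets.
\item \emph{Uniformisation} (MA+$\neg$CH, \cite{DS}, see also \cite{EM}). Let $S$ be a set of countable limit ordinals. For $\delta\in S$ let $C_\delta\subseteq\delta$ be cofinal of order type $\w$, and let $c_\delta\colon C_\delta\to\w$. Then there is a function on $\w_1$ that agrees with each $c_\delta$ at all but finitely many points of $C_\delta$. By coding, the values $c_\delta(\xi)$ may come from any countable set that depends only on $\xi$.
\item \emph{Reflection} (MM, see \cite{FJ}). If $\theta\geq\w_2$ is regular and $\Sigma\subseteq[H(\theta)]^{\w}$ is stationary, then there is a continuous $\in$-chain $(M_\alpha:\alpha<\w_1)$ of countable elementary submodels of $H(\theta)$ with $M_\alpha\in\Sigma$ for stationarily many $\alpha$.
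\end{itemize}

\subsection*{Graphs of binary type}
A graph of binary type is \emph{$\aleph_1$-dense} if every node of $2^{<\w}$ lies on the branches of $\aleph_1$ tops. The embedding theorem in \cite{BGP} rests on the claim that under MA+$\neg$CH all full $\aleph_1$-dense graphs of binary type are isomorphic (Lemma~4.3 of the arXiv version). A parity argument, familiar from isometries of the Cantor set, shows that this cannot hold.

\begin{observation}\label{parity}
In ZFC there are two non-isomorphic full $\aleph_1$-dense graphs of binary type.
\end{observation}

\begin{proof}
For $i\in\{0,1\}$ take as branches an $\aleph_1$-dense set $X_i\subseteq2^\w$ of sequences that vanish at all but finitely many coordinates of parity $i$. The tree order is reverse inclusion of neighbourhoods, so an isomorphism induces an automorphism of $2^{<\w}$ that maps $X_0$ onto $X_1$. By counting, there are distinct $x,x'\in X_0$ that agree at all even coordinates and whose images agree at all odd coordinates. But an automorphism preserves the first coordinate at which two branches differ.
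\end{proof}

If we allow ourselves to discard tops, an embedding theorem does hold.

\begin{theorem}\label{binary}
Assume PFA, and let $T$ be of binary type. Then every $(\aleph_0,\aleph_1)$-graph contains a copy of a subgraph of $T$ induced by $2^{<\w}$ and uncountably many tops.
\end{theorem}

\begin{proof}
Identify the tops of $T$ with a set $X\subseteq2^\w$, and let $(A,B)$ be an $(\aleph_0,\aleph_1)$-graph. Martin's Axiom, applied to the finite partial maps from $A$ to $2^{<\w}$, gives disjoint sets $A_t\subseteq A$ for $t\in2^{<\w}$, each of which meets $N(b)$ for every $b\in B$. Choose $y_b(t)\in N(b)\cap A_t$. Give $B$ a separable metrisable topology in which each of the countably many maps $b\mapsto y_b(t)$ is locally constant.

Join $(x,b)$ and $(x',b')$ in $X\times B$ if $x\neq x'$, $b\neq b'$, and $y_b(t)=y_{b'}(t)$ for every common initial segment $t$ of $x$ and $x'$. This relation is open. Suppose that $X\times B$ is the union of independent sets $I_n$, for $n<\w$. For each $b\in B$ choose $n_b$, a node $s_b$, and branches $x^0_b,x^1_b\in X$ such that $x^i_b$ extends $s_b{}^\frown i$ and $(x^i_b,b)\in I_{n_b}$ for $i=0,1$. As $B$ is uncountable, there are $b\neq c$ with $n_b=n_c$ and $s_b=s_c$ such that $y_b$ and $y_c$ agree on all initial segments of $s_b$. Then $(x^0_b,b)$ and $(x^1_c,c)$ are joined, a contradiction.

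So there is an uncountable clique. It is the graph of an injection $x\mapsto b(x)$ defined on an uncountable set $X'\subseteq X$. Map $t\in2^{<\w}$ to $y_{b(x)}(t)$ if $t$ lies on some $x\in X'$; this does not depend on the choice of $x$. Map every other $t$ to any element of $A_t$. Together with $x\mapsto b(x)$, this is the desired embedding.
\end{proof}

\subsection*{Comparing ladder graphs}
The next lemma is proved by a forcing argument of the kind used by Moore \cite{Moore}. Monotone means non-decreasing or non-increasing.

\begin{lemma}\label{monotone}
Assume PFA. Let $S\subseteq\w_1$, and for $\delta\in S$ let $d_\delta\colon\delta\to\mathbb{Z}$ be such that for every limit $\alpha<\delta$ it is constant on some interval $[\gamma,\alpha]$ with $\gamma<\alpha$. Then there is a club $E$ such that for every limit point $\delta\in S$ of $E$, the map $d_\delta$ is monotone on a final segment of $E\cap\delta$.
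\end{lemma}

\begin{proof}
Let $\PP$ consist of the non-empty closed bounded sets $p\subseteq\w_1$ such that $d_\delta$ is monotone on a final segment of $p\cap\delta$ for every limit point $\delta\in S$ of $p$. Order $\PP$ by end-extension. Any larger ordinal can be added to a condition, so the sets $\{p:\max p>\xi\}$ are dense. The union of a filter meeting all of them is a club as required. It remains to show that $\PP$ is proper.

Take a regular $\chi$ such that $H(\chi)$ contains the power set of $\PP$. For large $\theta$, let $M\prec H(\theta)$ be countable with $\PP,H(\chi)\in M$. Put $\delta=M\cap\w_1$, let $p_0\in\PP\cap M$, and list the dense subsets of $\PP$ in $M$ as $D_0,D_1,\dots$. Choose countable elementary submodels $M_0\in M_1\in\cdots$ of $H(\chi)$, each an element of $M$, such that $\PP,p_0,D_0,\dots,D_n\in M_n$. Put $\alpha_n=M_n\cap\w_1<\delta$. If $\delta\notin S$, let $d_\delta$ be constant. Passing to a subsequence of the models, we may assume that the sequence $(d_\delta(\alpha_n):n<\w)$ is monotone.

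Given $p_n\in M_n$, pick $\gamma_n$ with $\max p_n<\gamma_n<\alpha_n$ such that $d_\delta$ is constant on $[\gamma_n,\alpha_n]$. Extend $p_n\cup\{\gamma_n\}$ to some $p_{n+1}\in D_n\cap M_n$. Then $d_\delta$ has the value $d_\delta(\alpha_n)$ on all of $p_{n+1}\setminus p_n$, and by density $\sup_n\max p_n=\delta$. Hence $\{\delta\}\cup\bigcup_np_n$ is a condition. It extends $p_0$ and is $(M,\PP)$-generic.
\end{proof}

We now turn a comparison of growth into an embedding. This is similar in spirit to Eklof's classification of $\w_1$-separable groups under Martin's Axiom \cite{Eklof}.

\begin{theorem}\label{compare}
Assume PFA, and let $K$ and $H$ be ladder graphs on $S\subseteq\w_1$. There is a club $E$ whose limit points in $S$ split into two sets $S_0$ and $S_1$ such that, for all sufficiently large $\alpha\in E\cap\delta$,
\[
g_K(\alpha,\delta)\leq g_H(\alpha,\delta)\text{ if }\delta\in S_0,\qquad g_K(\alpha,\delta)>g_H(\alpha,\delta)\text{ if }\delta\in S_1 .
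\]
Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every stationary subset of $S_0$ has a stationary subset $S'$ such that $K\restriction S'$ embeds into $H$ as a subgraph, with each $b_\delta$ mapped to $b_\delta$. The same holds for $S_1$ with $K$ and $H$ exchanged.
\item If $H$ is the ladder graph of a full Stone graph, then no restriction of $K$ to a stationary subset of $S_1$ is a minor of this Stone graph.
\end{enumerate}
\end{theorem}

\begin{proof}
By continuity of filtrations, the maps $d_\delta=g_H(\cdot,\delta)-g_K(\cdot,\delta)$ satisfy the hypothesis of Lemma~\ref{monotone}. Let $E$ be the resulting club. Identify the filtered classes of both graphs with $\w_1$, and shrink $E$ so that the $\alpha$th term of both filtrations is $\alpha$ for all $\alpha\in E$. A monotone function is eventually non-negative or eventually negative, which defines $S_0$ and $S_1$. Assertion (2) follows from Lemma~\ref{invariant}.

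We prove (1) for $S_0$; for $S_1$ use $-d_\delta$ instead. For $\delta\in S_0$, the sets $C_\delta=N_K(b_\delta)$ and $D_\delta=N_H(b_\delta)$ are cofinal in $\delta$ of order type $\w$. A non-increasing function into $\w$ is eventually constant. So there is $\beta\in E\cap\delta$ such that $d_\delta$ is non-negative and non-decreasing on $E\cap[\beta,\delta)$. This means that $|C_\delta\cap\beta|\leq|D_\delta\cap\beta|$, and that
\[
|C_\delta\cap[\alpha,\alpha')|\leq|D_\delta\cap[\alpha,\alpha')|
\]
for all consecutive elements $\alpha<\alpha'$ of $E\cap[\beta,\delta)$. Write $e(\xi)$ for the least element of $E$ greater than $\xi$. Then there is an injection $\pi_\delta\colon C_\delta\to D_\delta$ with $e(\pi_\delta(\xi))=e(\xi)$ for all but finitely many $\xi\in C_\delta$.

With finitely many exceptions for each $\delta$, the value $\pi_\delta(\xi)$ thus lies in the countable set $e(\xi)$, and $\pi_\delta^{-1}(\zeta)$ lies in $e(\zeta)$. We uniformise the maps $\pi_\delta$ on the sets $C_\delta$, and their inverses on the sets $\pi_\delta[C_\delta]$. This gives functions $\varphi$ and $\psi$ on $\w_1$ for which each set
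\[
F_\delta=\{\xi\in C_\delta:\varphi(\xi)\neq\pi_\delta(\xi)\text{ or }\psi(\pi_\delta(\xi))\neq\xi\}
\]
is finite. By Fodor's Lemma, any given stationary subset of $S_0$ has a stationary subset $S'$ on which $F=F_\delta$ and $\pi_\delta\restriction F$ do not depend on $\delta$.

Then $\pi=\bigcup_{\delta\in S'}\pi_\delta$ is a function, since outside $F$ all these maps agree with $\varphi$. It is also injective. Two points outside $F$ have distinct images because $\psi$ recovers them. If one of two points is in $F$, then both lie in a common $C_\delta$, on which $\pi$ is injective. As $\pi$ maps each $C_\delta$ into $D_\delta$, it defines the required embedding.
\end{proof}

So between full Stone graphs on the same set, growth decides in which direction there are embeddings on stationary sets of tops. Under Martin's Axiom these full graphs can replace all Stone graphs of size $\aleph_1$ in Theorem~\ref{main}:

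\begin{proposition}
Under MA+$\neg$CH, every ladder graph of size $\aleph_1$ has a full Stone graph as a minor.
\end{proposition}

\begin{proof}
As above, we may assume that each $C_\delta=N(b_\delta)$ is cofinal in $\delta$ of order type $\w$. Uniformise the maps that send the elements of $C_\delta$ to their predecessors in $C_\delta$, by a function $p$ say. After removing a finite initial segment from each $C_\delta$, the predecessor of every non-minimal $\xi\in C_\delta$ is $p(\xi)$. By Fodor's Lemma we may assume that all $C_\delta$ have the same minimum $r$, and that every vertex in their union lies in stationarily many of them. The $C_\delta$ are now branches of the tree with root $r$ and edges $\xi\,p(\xi)$.

To create these edges, choose for the vertices $\xi\neq r$ of this tree distinct ordinals $\delta(\xi)$ with $\xi\in C_{\delta(\xi)}$, and contract the edges $\xi\,b_{\delta(\xi)}$. By Fodor's Lemma, this uses only a non-stationary set of tops. The others form a full stationary tree with tops, and Lemma~\ref{stationary} applies.
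\end{proof}

\subsection*{Large obstructions}
The last ingredient answers Question~\ref{q3}. It could also be obtained by combining Pitz's theorem with the known reflection results for the colouring number, for which see \cite{LHR}.

\begin{lemma}\label{reflect}
Under MM, every obstruction has a subgraph of size $\aleph_1$ that is an obstruction.
\end{lemma}

\begin{proof}
The sets contracted in Theorem~\ref{core} are countable, so it suffices to consider a crowded or stationary tree with tops $G$. For a large regular $\theta$, let $\Sigma$ be the set of all countable $M\prec H(\theta)$ such that $G\in M$ and some vertex outside $M$ has infinitely many neighbours in $M$.

To see that $\Sigma$ is stationary, let $h\colon[H(\theta)]^{<\w}\to H(\theta)$ be given. There are a model $M'\prec(H(\theta),\in,h)$ containing $G$ and a top $b\notin M'$ with $N(b)\subseteq M'$. In the crowded case, let $M'$ include the tree and have the same size as the tree. In the stationary case, take a continuous chain of such models that induces a filtration of $V(G)$, and pick a member that meets $V(G)$ in $A_\delta\cup\{b_\gamma:\gamma\in S\cap\delta\}$ for some $\delta\in S$. A countable elementary submodel of $M'$ that contains $G$ and includes $N(b)$ is closed under $h$ and belongs to $\Sigma$.

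Let $(M_\alpha:\alpha<\w_1)$ be a chain given by reflection. If $M_\alpha\in\Sigma$, then by elementarity some vertex in $M_{\alpha+1}\setminus M_\alpha$ has infinitely many neighbours in $M_\alpha$. By Lemma~\ref{criterion}, the vertices in $\bigcup_\alpha M_\alpha$ induce an obstruction of size $\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MM}]
The graphs in (a) and (b) are obstructions by Lemma~\ref{criterion}. Conversely, let $G$ be an obstruction. By Lemma~\ref{reflect} and Theorem~\ref{main}, $G$ has as a minor an $(\aleph_0,\aleph_1)$-graph or a ladder graph $K$ on some $S\subseteq\w_1$. In the first case Theorem~\ref{binary} gives a minor as in (a).

In the second case, let $H$ be the restriction to $S$ of the ladder graph of $L$, and apply Theorem~\ref{compare}. One of $S_0$ and $S_1$ is stationary. So there is a stationary set $S'$ such that $K\restriction S'$ embeds into $H$ or $H\restriction S'$ embeds into $K$, with each $b_\delta$ mapped to $b_\delta$. Either way, $K$ contains a copy of a graph as in (b).
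\end{proof}

We have not decided Diestel and Leader's question of whether minor-minimal obstructions exist. The positive consistency result in \cite{BGP} depends on the lemma refuted in Observation~\ref{parity}. By Corollary~\ref{minimal}, the question comes down to the following.

\begin{question}
Is it consistent with ZFC that some graph of type \textup{(i)} or \textup{(ii)} is a minor-minimal obstruction?
\end{question}

\end{document}
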